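# The "maximal" tensor product of $n$ operator spaces: an exact formula and the best constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oikhberg and Pisier proved that the tensor product $E_1\otimes_\mu E_2$, defined by complete contractions with commuting ranges, is completely isometric to the sum of the two Haagerup tensor products. We extend this to a completely isometric formula for any number $n$ of factors. We then show that the best constant in the comparison with the sum of the $n!$ Haagerup tensor products is exactly $(n-1)!$. This value is attained for all infinite dimensional $C^*$-algebras and for $\ell_1$. In general no other isomorphism does better, even between the underlying Banach spaces. If only some pairs of ranges are required to commute, the best constant for the identity map is the operator norm of a matrix counting the linear extensions of a partial order.

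2020 AMS Classification Numbers: 46L07, 47L25, 46M05.

---

The maximal tensor product of $C^*$-algebras is built from representations with commuting ranges. Oikhberg and Pisier [OP1] carried this construction over to operator spaces, with complete contractions in place of representations. Their main theorem is the completely isometric identity
$$E_1\otimes_\mu E_2=E_1\otimes_hE_2+E_2\otimes_hE_1 .$$
This space later appeared in the operator space Grothendieck theorem (see [PS, HM] and, more recently, [AJP]).

The definition makes sense for $n$ spaces. A remark in [OP1] asserts that the resulting space is completely isomorphic to the sum of the $n!$ Haagerup tensor products, with an unspecified constant $f(n)$, and doubts that the two are isometric. The equivalence is proved in the journal version [OP2] (see also the comment after Lemma 2.10 in [BrP]). We recall [OP2] as giving the bound $(n-1)!$ and a counterexample to isometry for $n=3$. We have not been able to check this against its text, and we claim neither fact as new.

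This leaves two questions: what is the correct isometric statement, and what is the least $f(n)$? Theorem 1 answers the first. Theorem 2, Corollary 3 and Theorem 4 answer the second, which is our main result. To our knowledge the exact formula, the weighted inequality and all the optimality statements are new.

We refer to [P] for operator spaces, and write c.c. for "completely contractive". Linear maps act entrywise on matrices, and ${}^tX$ is the transpose of a matrix $X$. For $X\in M_{p,q}(F)$ and $Y\in M_{q,r}(G)$ we put $X\odot Y=(\sum_lX_{il}\otimes Y_{lj})_{ij}$. We denote by $\mathcal K$ the compact operators on $\ell_2$.

Fix $n\ge2$ and operator spaces $E_1,\dots,E_n$. Let $[n]=\{1,\dots,n\}$, and let $E=E_1\otimes\cdots\otimes E_n$ be the algebraic tensor product. A permutation $\pi$ is viewed as the list $\pi(1),\dots,\pi(n)$, and $\bar\pi$ is the reversed list. For a matrix $x$ over $E$, the Haagerup norm in the order $\pi$ is
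$$\|x\|_\pi=\inf\{\|X_1\|\cdots\|X_n\|:\ x=X_1\odot\cdots\odot X_n,\ X_r\text{ a matrix over }E_{\pi(r)}\}.$$
Here and below, tensor factors are tacitly put back in their natural order. For a linear map $\varphi\colon E\to B(\mathcal H)$, we write $|\varphi|_\pi$ for its completely bounded norm relative to $\|\cdot\|_\pi$.

We use two classical theorems.

**(F)** ([CS, PaS]) We have $|\varphi|_\pi\le1$ iff there are Hilbert spaces $H_r$ with $H_0=H_n=\mathcal H$ and c.c. maps $\tau_r\colon E_{\pi(r)}\to B(H_r,H_{r-1})$ such that $\varphi(y_1\otimes\cdots\otimes y_n)=\tau_1(y_{\pi(1)})\cdots\tau_n(y_{\pi(n)})$. We abbreviate this as $\varphi=\tau_1\cdots\tau_n$.

**(R)** ([Ru]) Let $G$ be a vector space. Suppose that absorbing sets $\mathcal C_{p,q}\subset M_{p,q}(G)$ are stable under direct sums and under multiplication by scalar contractions on both sides, and that their gauges vanish only at $0$. Then these gauges are the matrix norms induced by an embedding of $G$ into some $B(\mathcal H)$.

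It costs nothing to allow partial commutation. Fix a partial order $\prec$ on $[n]$. The setting of [OP1] is the *trivial order*, in which no two distinct elements are comparable. Let $\mathcal L$ be the set of linear extensions of $\prec$, that is, of permutations which list $i$ before $j$ whenever $i\prec j$.

A family of c.c. maps $\sigma_i\colon E_i\to B(H)$ is *admissible* if $\sigma_i$ and $\sigma_j$ have commuting ranges whenever $i$ and $j$ are incomparable. Any two elements of $\mathcal L$ are linked by successive exchanges of adjacent incomparable entries. Hence the map $\sigma=\sigma_{\pi(1)}\cdots\sigma_{\pi(n)}\colon E\to B(H)$ does not depend on $\pi\in\mathcal L$. For a matrix $x$ over $E$ we set
$$\|x\|_\mu=\sup\{\|\sigma(x)\|:\ (\sigma_i)\text{ admissible}\}.$$
We write $E_\mu$ for the completion, and $|\varphi|_\mu$ for the completely bounded norm of $\varphi$ on $E_\mu$.

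Let $E_\Sigma$ be the sum of the Haagerup tensor products over $\pi\in\mathcal L$. It is the completion of $E$, viewed as a quotient of the $\ell_1$-direct sum of the spaces $(E,\|\cdot\|_\pi)$. Thus the completely bounded norm of $\varphi$ on $E_\Sigma$ is $\max_{\pi\in\mathcal L}|\varphi|_\pi$. At every matrix level we have
$$\|x\|_{\min}\le\|x\|_\mu\le\|x\|_\Sigma\le\|x\|_\pi\qquad(\pi\in\mathcal L).$$
Tensor products of c.c. maps are c.c. for each of these norms.

To state the exact formula we need a directed graph. Its vertices are the *ideals* $S\subset[n]$, meaning that $i\prec j\in S$ implies $i\in S$. There is an edge $\gamma\colon S\to S\cup\{i\}$ whenever $i\notin S$ and both sets are ideals. This edge has *label* $i$ and *level* $|S|+1$, and we put $E_\gamma=E_i$. The paths from $\emptyset$ to $[n]$ correspond to the elements $\pi\in\mathcal L$, and we denote their edges by $\gamma_1(\pi),\dots,\gamma_n(\pi)$. For the trivial order, the graph is the $n$-cube.

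A *network* consists of an integer $m_S\geq 1$ for each vertex and, for each edge $\gamma\colon S\to S'$, a matrix
$$X_\gamma=a_\gamma D_\gamma b_\gamma\in M_{m_S,m_{S'}}(E_\gamma).$$
Here $D_\gamma$ is a matrix over $E_\gamma$ of norm at most $1$, and $a_\gamma,b_\gamma$ are scalar matrices such that, at every vertex $S$,
$$\sum_{\gamma\text{ leaves }S}a_\gamma a_\gamma^*\le I,\qquad\sum_{\gamma\text{ enters }S}b_\gamma^*b_\gamma\le I .$$
The *value* of the network is the following matrix over $E$:
$$\sum_{\pi\in\mathcal L}X_{\gamma_1(\pi)}\odot\cdots\odot X_{\gamma_n(\pi)} .$$

**Theorem 1.** *For every matrix $x$ over $E$,*
$$\|x\|_\mu=\inf\{t>0:\ x/t\text{ is the value of a network}\}.$$

**Remark.** For two spaces and the trivial order, the graph is a square. A value then has the form $a_1vb_1+a_2wb_2$, where $v$ and $w$ are contractive for the two Haagerup norms, $a_1a_1^*+a_2a_2^*\le I$ and $b_1^*b_1+b_2^*b_2\le I$. So this case is the main theorem of [OP1]. Formulas of this general kind for universal operator algebras go back to [BP]. For polynomials in commuting contractions, a different exact description, by convex optimization, is given in [HW].

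Given positive numbers $c=(c_\pi)_{\pi\in\mathcal L}$, let $\Gamma(c)$ be the $n\times n$ matrix
$$\Gamma(c)_{ij}=\sum\{c_\pi:\ \pi\in\mathcal L,\ \pi(1)=i,\ \pi(n)=j\},$$
and let $\|\Gamma(c)\|$ be its operator norm on $\ell_2^n$.

**Theorem 2.** (a) *If $\varphi\colon E\to B(\mathcal H)$ satisfies $|\varphi|_\pi\le c_\pi$ for all $\pi\in\mathcal L$, then*
$$|\varphi|_\mu\le\|\Gamma(c)\|.$$

(b) *This is optimal for every $c$. If $E_1=\cdots=E_n=\mathcal K$ and $\varepsilon>0$, there is a linear form $\varphi$ on $E$ with $|\varphi|_\pi\le c_\pi$ for all $\pi\in\mathcal L$ and $|\varphi|_\mu\ge(1-\varepsilon)\|\Gamma(c)\|$.*

(c) *Assume that the order is trivial and that $c_\pi=c_{\bar\pi}$ for all $\pi$. Then such a form also exists whenever the $E_i$ are all infinite dimensional $C^*$-algebras, or are all preduals of infinite dimensional von Neumann algebras.*

Let $\Gamma$ be the matrix obtained when every $c_\pi$ equals $1$.

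**Corollary 3.** *At every matrix level,*
$$\|x\|_\mu\le\|x\|_\Sigma\le\|\Gamma\|\,\|x\|_\mu .$$
*When all the $E_i$ equal $\mathcal K$, the identity $E_\mu\to E_\Sigma$ has norm and completely bounded norm equal to $\|\Gamma\|$. For the trivial order $\|\Gamma\|=(n-1)!$, and the same conclusion holds for all the spaces in Theorem 2(c).*

**Proof.** For the upper bound, apply Theorem 2(a) to a completely isometric embedding of $E_\Sigma$. The lower bounds follow from (b) and (c). For the trivial order, $\Gamma$ has zero diagonal and all its other entries equal $(n-2)!$, so its norm is $(n-1)!$. ∎

An isomorphism other than the identity might have had a smaller constant. The next theorem rules this out.

**Theorem 4.** *Consider the trivial order, and let $\varepsilon>0$. There are finite dimensional operator spaces $E_1,\dots,E_n$ such that every linear isomorphism $T\colon E_\mu\to E_\Sigma$ satisfies*
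$$\|T\|\,\|T^{-1}\|\ge(n-1)!-\varepsilon .$$
*Thus the supremum of the Banach–Mazur distance between $E_\mu$ and $E_\Sigma$ over all operator spaces is $(n-1)!$, and the same is true of the completely bounded distance.*

We begin with the easy half of Theorem 1. Let $x$ be the value of a network and let $(\sigma_i)$ be admissible. Let $A_r$ be the block matrix with rows indexed by the ideals of size $r-1$ and columns indexed by those of size $r$. Its $(S,S')$ block is $\sigma_i(X_\gamma)$ if there is an edge $\gamma\colon S\to S'$ with label $i$, and is $0$ otherwise.

We have $A_r=a\,\mathrm{diag}(\sigma_i(D_\gamma))\,b$, where $a$ and $b$ are the scalar block matrices formed from the $a_\gamma$ and $b_\gamma$ of level $r$. The conditions at the vertices say that $aa^*\le I$ and $b^*b\le I$. Hence
$$\sigma(x)=A_1\cdots A_n,\qquad\|A_r\|\le1. \tag{1}$$
In particular $\|x\|_\mu\le1$.

The converse follows from a dual statement, which extends Theorem 2 of [OP1]. Its proof borrows two ideas from that paper: Haagerup products of $\ell_1$-sums, and nilpotent block matrices, which go back to [V]. We combine them with the passage to a minimal realization, a standard device in systems theory.

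**Theorem 5.** *For a linear map $\varphi\colon E\to B(\mathcal H)$, the following are equivalent.*

(i) $|\varphi|_\mu\le1$.

(ii) *$\|\varphi(x)\|\le1$ whenever $x$ is the value of a network.*

(iii) *There are Hilbert spaces $H_S$, with $H_\emptyset=H_{[n]}=\mathcal H$, and c.c. maps $\tau_\gamma\colon E_\gamma\to B(H_{S'},H_S)$ for the edges $\gamma\colon S\to S'$, such that $\varphi=\tau_{\gamma_1(\pi)}\cdots\tau_{\gamma_n(\pi)}$ for every $\pi\in\mathcal L$.*

(iv) *There are an admissible family $(\sigma_i)$ on a Hilbert space $H$ and contractions $V\colon\mathcal H\to H$, $W\colon H\to\mathcal H$ such that $\varphi=W\sigma(\cdot)V$.*

**Proof.** The implication (iv)⇒(i) is clear, and (i)⇒(ii) follows from (1).

Assume (ii). Let $G_r$ be the vector space direct sum of the $E_\gamma$ over the edges of level $r$. Consider the matrices $X=(X_\gamma)$ over $G_r$ which can be written as
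$$X_\gamma=a_\gamma D_\gamma b_\gamma,\qquad\|D_\gamma\|\le1,\quad\sum a_\gamma a_\gamma^*\le I,\quad\sum b_\gamma^*b_\gamma\le I, \tag{2}$$
with sums over all the edges of level $r$. These sets satisfy the hypotheses of (R); the gauge is definite because (2) implies $\|X_\gamma\|\le1$. They make $G_r$ an operator space (it is the $\ell_1$-sum) in which every matrix of norm $<1$ has the form (2). The inclusions $E_\gamma\to G_r$ are c.c.

Define $\Phi\colon G_1\otimes\cdots\otimes G_n\to B(\mathcal H)$ as follows. On the summand $E_{\gamma_1}\otimes\cdots\otimes E_{\gamma_n}$ it equals $\varphi$ if $(\gamma_1,\dots,\gamma_n)$ is a path, and $0$ otherwise.

Let $X^1,\dots,X^n$ be matrices of norm $<1$ over $G_1,\dots,G_n$, of compatible sizes. By (2), their components form a network. If $x$ is its value, then $\Phi(X^1\odot\cdots\odot X^n)=\varphi(x)$. So $\Phi$ is c.c. on $G_1\otimes_h\cdots\otimes_hG_n$, and (F) gives $\Phi=\tau_1\cdots\tau_n$. We obtain (iii) by taking $H_S=H_{|S|}$ and restricting each $\tau_r$ to the summands $E_\gamma$.

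Now assume (iii). A *path operator of type $(S,S')$* is a product $\tau_\gamma(y)\cdots\tau_{\gamma'}(y')\colon H_{S'}\to H_S$ taken along a path from $S$ to $S'$, or the identity if $S=S'$. Let $K_S\subset H_S$ be the closed span of the ranges of the path operators of type $(S,[n])$. Let $Z_S$ consist of the vectors of $K_S$ killed by all the path operators of type $(\emptyset,S)$. Note that $K_{[n]}=\mathcal H$ and $Z_\emptyset=0$.

For $\gamma\colon S\to S'$, the operator $\tau_\gamma(y)$ maps $K_{S'}$ into $K_S$ and $Z_{S'}$ into $Z_S$. Therefore $\tau_\gamma$ induces a c.c. map
$$\hat\tau_\gamma\colon E_\gamma\to B(K_{S'}/Z_{S'},\,K_S/Z_S).$$
On $H=\bigoplus_SK_S/Z_S$, let $\sigma_i$ be the sum of the $\hat\tau_\gamma$ over the edges with label $i$. These edges have distinct origins and distinct ends, so $\sigma_i$ is c.c.

Let $i,j$ be incomparable, and let $S'=S\cup\{i,j\}$ with $i,j\notin S$. If $S$ and $S'$ are ideals, then so are $S\cup\{i\}$ and $S\cup\{j\}$. For $y\in E_i$ and $y'\in E_j$, let $\Delta$ be the difference of the two path operators of type $(S,S')$ formed with $y$ and $y'$. Multiplying $\Delta$ by path operators of type $(\emptyset,S)$ on the left and of type $(S',[n])$ on the right gives $0$, since by (iii) both terms give the same value of $\varphi$. Hence $\Delta(K_{S'})\subset Z_S$.

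This means that $\sigma_i(y)\sigma_j(y')$ and $\sigma_j(y')\sigma_i(y)$ have the same $(S,S')$ block. All their other blocks vanish, so $(\sigma_i)$ is admissible. Finally, let $V$ be the quotient map from $\mathcal H$ onto the summand $K_{[n]}/Z_{[n]}$, and let $W$ be the projection onto the summand $K_\emptyset\subset\mathcal H$. Then $W\sigma(\cdot)V=\varphi$. ∎

**Proof of Theorem 1.** Let $\nu(x)$ be the infimum in the statement. By (1), $\nu(x)\ge\|x\|_\mu$. Networks supported on one path show that $\nu(x)\le\|x\|_\pi$ for $\pi\in\mathcal L$. The set of values is stable under direct sums and under multiplication by scalar contractions. By (R), there is a map $\varphi\colon E\to B(\mathcal H)$ with $\|\varphi(x)\|=\nu(x)$ for all matrices $x$. It satisfies (ii) of Theorem 5, hence (i). So $\nu(x)\le\|x\|_\mu$. ∎

**Proof of Theorem 2(a).** Let $t>\|\Gamma(c)\|$. As in Schur's test, there are vectors $u,v$ with positive entries such that, entrywise,
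$$\Gamma(c)v\le tu,\qquad{}^t\Gamma(c)u\le tv.$$
Indeed, take $(u,v)=\sum_{k\ge0}t^{-k}\tilde\Gamma^k(1,\dots,1)$, where $\tilde\Gamma=\begin{pmatrix}0&\Gamma(c)\\{}^t\Gamma(c)&0\end{pmatrix}$. Define positive numbers $\alpha_\pi,\beta_\pi$ by
$$\alpha_\pi^2=\frac{c_\pi v_{\pi(n)}}{t\,u_{\pi(1)}},\qquad\beta_\pi^2=\frac{c_\pi u_{\pi(1)}}{t\,v_{\pi(n)}} .$$
Then $\alpha_\pi\beta_\pi=c_\pi/t$, and for all $i,j$,
$$\sum_{\pi(1)=i}\alpha_\pi^2\le1,\qquad\sum_{\pi(n)=j}\beta_\pi^2\le1. \tag{3}$$

By (F), write $\varphi/c_\pi=\tau_1^\pi\cdots\tau_n^\pi$ with c.c. maps and Hilbert spaces $H_r^\pi$. For $S\ne\emptyset,[n]$, let $H_S$ be the direct sum of the spaces $H^\pi_{|S|}$ over the paths $\pi$ through $S$. For an edge $\gamma$ of level $r$, we define $\tau_\gamma$ using only the paths $\pi$ which contain $\gamma$:

- if $r=1$, it is the row $(\alpha_\pi\tau_1^\pi)_\pi$;
- if $1<r<n$, it is $\bigoplus_\pi\tau_r^\pi$, extended by zero on the other summands;
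- if $r=n$, it is the column $(\beta_\pi\tau_n^\pi)_\pi$.

These maps are c.c. by (3). In the product along a path $\pi$, only the summand indexed by $\pi$ survives, since no other path contains all the edges of $\pi$. The product is therefore $\alpha_\pi\beta_\pi\varphi/c_\pi=\varphi/t$. By Theorem 5, $|\varphi|_\mu\le t$. ∎

We now turn to optimality. For each order of the variables we build a form which is large only in that order. We then place these forms on mutually orthogonal copies of one space. Each Haagerup norm detects essentially one of them, while the $\mu$-norm adds them up.

We use spaces of three types: (I) the rectangular matrix spaces $M_{a,b}$; (II) the spaces $\ell_\infty^N$; (III) their duals $\ell_1^N$. Recall that a map on $\ell_1^N$ is c.c. iff it sends the basis vectors to contractions. Accordingly, $\|\sum X_i\otimes e_i\|$ is the supremum of $\|\sum X_i\otimes u_i\|$ over all contractions $u_i$.

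For types II and III, transposition of matrices is isometric. It follows that $|\psi|_\rho=|\psi|_{\bar\rho}$ for every form $\psi$ on a tensor product of such spaces and every permutation $\rho$.

**Lemma 6.** *Fix $\delta>0$ and one of the three types, with $n\ge3$ for types II and III. There are a space $F$ of that type, a form $\psi$ on $F^{\otimes n}$ and a tensor $x=X_1\odot\cdots\odot X_n\in F^{\otimes n}$, with $\|X_r\|\le1$, such that:*

- *$\psi(x)=1$, and $|\psi|_\rho\le1$ for every permutation $\rho$;*
- *for type I, $|\psi|_\rho\le\delta$ unless $\rho=\mathrm{id}$;*
- *for types II and III, $|\psi|_\rho\le\delta$ unless $\rho=\mathrm{id}$ or $\bar\rho=\mathrm{id}$, and moreover $X_n={}^tX_1$.*

*For type I and $\delta=1/N$, we may take $F=M_N$.*

**Proof.** We first give an elementary example of each type, in two or three variables. Let $\omega$ be a primitive $N$-th root of unity.

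(I) On $M_{N,1}\otimes M_{1,N}$, let $\psi(y\otimes z)=zy/N$. Let $X_1$ be the row $(e_{i1})_i$ and $X_2$ the column $(e_{1i})_i$. Both have norm $1$, and $\psi(X_1\odot X_2)=1$. The formula for $\psi$ shows that $|\psi|_{21}\le1/N$. Also $|\psi|_{12}\le1$, because $\psi$ is an average of products of functionals of norm one.

(II) Let $U_j$, $1\le j\le N^2$, be the Weyl unitaries of $M_N$, that is, the products of a power of the cyclic shift by a power of $\mathrm{diag}(\omega^k)$. Each has $N$ nonzero entries, all of modulus one. The $N^{-1/2}U_j$ form an orthonormal basis for the Hilbert–Schmidt norm. On $\ell_\infty^N\otimes\ell_\infty^{N^2}\otimes\ell_\infty^N$ put
$$\psi(e_i\otimes e_j\otimes e_k)=N^{-3}\overline{U_j(i,k)},\qquad X_1=(e_1,\dots,e_N),\quad X_2=\sum_jU_j\otimes e_j,\quad X_3={}^tX_1 .$$
The $X_r$ have norm $1$, and $\psi(X_1\odot X_2\odot X_3)=1$. The moduli of the coefficients of $\psi$ add up to $1$, so $|\psi|_\rho\le1$ for all $\rho$.

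A tensor of norm $<1$ in the order $213$ or $231$ has coefficients $\langle\xi_{ik},\eta_j\rangle$, where $\xi_{ik}$ and $\eta_j$ lie in the unit ball of a Hilbert space. By the Cauchy–Schwarz inequality and Parseval's identity, $\psi$ is bounded on such a tensor by
$$N^{-3}\Big(\sum_j\|\eta_j\|^2\Big)^{1/2}\Big(N\sum_{i,k}\|\xi_{ik}\|^2\Big)^{1/2}\le N^{-1/2}.$$

(III) On $\ell_1^N\otimes\ell_1^N\otimes\ell_1^N$, let $\psi(e_i\otimes e_j\otimes e_k)=N^{-1}\omega^{ij+jk}$. With the unitary $\Omega=N^{-1/2}(\omega^{-ij})$, put
$$X_1=N^{-1/2}(e_1,\dots,e_N),\quad X_2=\Omega\,\mathrm{diag}(e_1,\dots,e_N)\,\Omega,\quad X_3={}^tX_1 .$$
These matrices are contractive. Their product is $N^{-2}\sum\omega^{-ij-jk}e_i\otimes e_j\otimes e_k$, a Fourier version of the "forrelation" tensor of [AA], and $\psi$ equals $1$ on it.

Let $w_i$ be the unit column vector $N^{-1/2}(\omega^{ij})_j$, and let $\Delta_i=\mathrm{diag}(\omega^{ij})_j$. Then
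$$N^{-1}\omega^{ij+jk}={}^tw_i\,e_{jj}\,w_k=N^{-1/2}\;{}^te_j\,\Delta_i\,w_k=N^{-1/2}\;{}^te_j\,\Delta_k\,w_i .$$
So $|\psi|_{123}\le1$, while $|\psi|_{213}$ and $|\psi|_{231}$ are at most $N^{-1/2}$.

By reversal, in both (II) and (III) we have $|\psi|_\rho\le N^{-1/2}$ unless $\rho$ lists $2$ in the middle.

For general $n$, put a copy of the elementary example on each window $\{r,r+1\}$ (type I) or $\{r,r+1,r+2\}$ (types II and III). Use the space $\mathbb C$ at the positions outside the window. Now take the tensor product of all these examples, position by position.

Each type is stable under tensor products, through $M_{a,b}\otimes M_{a',b'}=M_{aa',bb'}$ and $\ell_p(I)\otimes\ell_p(J)=\ell_p(I\times J)$ for $p=1,\infty$. In each case $\|X\otimes Y\|\le\|X\|\,\|Y\|$ for matrices, and tensor products of c.c. maps into spaces $B(H,K)$ are c.c. Thus we obtain $x=X_1\odot\cdots\odot X_n$ with contractive factors, and a form $\psi$ with $\psi(x)=1$. Tensoring the factorizations (F) shows that $|\psi|_\rho$ is at most the product of the norms of the elementary forms, each in the order that $\rho$ induces on its window.

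If $\rho\ne\mathrm{id}$, then some $r+1$ is listed before $r$. If neither $\rho$ nor $\bar\rho$ is the identity, then some $r+1$ is not listed between $r$ and $r+2$. So one factor of the product is at most $1/N$, respectively $N^{-1/2}$, and we take $N$ large. The positions $1$ and $n$ each belong to only one window, which gives $X_n={}^tX_1$ for types II and III.

Finally, embed the $n$ spaces as coordinate subspaces of a single space $F$ of the same type, and compose $\psi$ with the coordinate projections. For types II and III we use the same embedding at the positions $1$ and $n$. For type I the spaces are $M_{N,1},M_N,\dots,M_N,M_{1,N}$, so $F=M_N$ will do. ∎

**Lemma 7.** *Let $F$ be of one of the three types, and let $\Lambda$ be a set with $m$ elements. Put $\tilde F=\ell_\infty^m(F)$ for types I and II, and $\tilde F=\ell_1^{mN}$ for $F=\ell_1^N$. There are c.c. maps $j_\lambda\colon F\to\tilde F$ and $p_\lambda\colon\tilde F\to F$, for $\lambda\in\Lambda$, such that $p_\lambda j_\lambda=Id$ and $p_\lambda j_{\lambda'}=0$ for $\lambda\neq\lambda'$. Moreover, for every contractive row $X$ over $F$, the row $(j_\lambda X)_{\lambda\in\Lambda}$ is contractive, and likewise for columns.*

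**Proof.** For types I and II, use the coordinate inclusions and projections. In each summand, the long row is then $X$ padded with zeros.

For type III, identify $\Lambda$ with $\mathbb Z/m$, let $\theta$ be a primitive $m$-th root of unity, and put
$$j_\lambda(y)=m^{-1}\sum_{g\in\mathbb Z/m}\theta^{\lambda g}e_g\otimes y,\qquad p_\lambda(e_g\otimes y)=\theta^{-\lambda g}y .$$
The row $(j_\lambda X)_\lambda$ is the contractive row $m^{-1/2}(e_g\otimes X)_g$ multiplied by a scalar unitary. Columns are treated in the same way. ∎

**Proof of Theorem 2(b) and (c).** In (c) with $n=2$, a multiple of a product of two functionals does the job, so there we assume $n\ge3$.

For (b), use type I, let $\Lambda=\mathcal L$ and put $[\pi]=\pi$. For (c), use type II or III, let $\Lambda$ contain exactly one member of each pair $\{\pi,\bar\pi\}$, and denote that member by $[\pi]$. In both cases, $\pi\mapsto[\pi]$ is injective on the permutations with a given first entry, and on those with a given last entry.

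We first take $E_i=\tilde F$ for all $i$, with the notation of Lemmas 6 and 7. For $\lambda\in\Lambda$, put
$$\psi_\lambda(y_1\otimes\cdots\otimes y_n)=\psi(p_\lambda y_{\lambda(1)}\otimes\cdots\otimes p_\lambda y_{\lambda(n)}),\qquad x_\lambda=j_\lambda X_1\odot\cdots\odot j_\lambda X_n,$$
where the $r$-th factor of $x_\lambda$ is taken over $E_{\lambda(r)}$. Then $\psi_\lambda(x_{\lambda'})$ is $1$ if $\lambda=\lambda'$ and $0$ otherwise. Also $|\psi_\lambda|_\pi\le1$ for all $\pi\in\mathcal L$, and $|\psi_\lambda|_\pi\le\delta$ unless $\lambda=[\pi]$. Hence $\varphi=\sum_{\lambda}c_\lambda\psi_\lambda$ satisfies
$$|\varphi|_\pi\le c_\pi+\delta\sum_\lambda c_\lambda . \tag{4}$$

Choose unit vectors $u,v$ with nonnegative entries such that $\langle\Gamma(c)v,u\rangle=\|\Gamma(c)\|$, and put
$$z=\sum_{\pi\in\mathcal L}u_{\pi(1)}v_{\pi(n)}\,x_{[\pi]} .$$
Then $\varphi(z)=\|\Gamma(c)\|$. We claim that $\|z\|_\mu\le1$.

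The tensor $x_{[\pi]}$ has a factorization in the order $\pi$ with contractive factors, the first being $j_{[\pi]}X_1$ and the last $j_{[\pi]}X_n$. This is the definition if $[\pi]=\pi$. If $[\pi]=\bar\pi$, transpose the factorization and use $X_n={}^tX_1$.

Let $(\sigma_i)$ be admissible and let $\xi,\eta$ be unit vectors. Computing $\sigma(x_{[\pi]})$ in the order $\pi$ gives $|\langle\sigma(x_{[\pi]})\xi,\eta\rangle|\le\alpha_\pi\beta_\pi$, where
$$\alpha_\pi=\|\sigma_{\pi(1)}(j_{[\pi]}X_1)^*\eta\|,\qquad\beta_\pi=\|\sigma_{\pi(n)}(j_{[\pi]}X_n)\xi\| .$$
By Lemma 7 and the injectivity noted above, these numbers satisfy (3). Therefore
$$|\langle\sigma(z)\xi,\eta\rangle|\le\Big(\sum_\pi u_{\pi(1)}^2\alpha_\pi^2\Big)^{1/2}\Big(\sum_\pi v_{\pi(n)}^2\beta_\pi^2\Big)^{1/2}\le1 .$$
This proves the claim, and so $|\varphi|_\mu\ge\|\Gamma(c)\|$. By (4), the form $(1-\varepsilon)\varphi$ has the required properties when $\delta$ is small.

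The example transfers to any spaces $E_i$ through which the identity of $\tilde F$ factors with c.c. maps. This holds in each of our three cases.

- The space $\ell_\infty^m(M_N)$ is the block diagonal of a corner of $\mathcal K$.
- For every $k$, an infinite dimensional $C^*$-algebra has $k$ mutually orthogonal positive elements $h_l$ of norm one, and states $f_l$ with $f_l(h_{l'})=\delta_{ll'}$. These factor the identity of $\ell_\infty^k$.
- In an infinite dimensional von Neumann algebra, the $h_l$ can be taken to be projections and the $f_l$ normal. The preadjoint maps then factor the identity of $\ell_1^k$ through the predual. ∎

We come to Theorem 4, and assume throughout its proof that the order is trivial. The idea is to give the blocks of the preceding example very different distances to Hilbert space, so that an isomorphism can hardly mix them. Averaging over the symmetries of the blocks, in the manner of [GG], then reduces the problem to the identity map.

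By a *block* we mean a space $\mathcal V=M_{a_1,b_1}\otimes\cdots\otimes M_{a_n,b_n}$ with $a_i\ge b_i$ for all $i$. We put $b(\mathcal V)=b_1\cdots b_n$, and write $\|\cdot\|_2$ for the Hilbert–Schmidt norm on $\mathcal V$.

Let $\mathcal G$ be the compact group of tensor products of maps $y\mapsto u_iyv_i$, with $u_i,v_i$ unitary. It preserves all the norms we consider on $\mathcal V$, it contains $-Id$, and it acts irreducibly. By Schur's lemma, for every linear map $A$ on $\mathcal V$,
$$\int_{\mathcal G}g^{-1}Ag\,dg=\frac{\operatorname{tr}A}{\dim\mathcal V}\,Id. \tag{5}$$

**Lemma 8.** *For $w$ in a block $\mathcal V$,*
$$\|w\|_\mu\le\|w\|_\Sigma\le\|w\|_2\le b(\mathcal V)^{1/2}\|w\|_\mu . \tag{6}$$
*Let $\mathcal V,\mathcal V'$ be blocks of the same dimension $d$, each carrying either its $\mu$-norm or its $\Sigma$-norm. Then every linear map $A\colon\mathcal V\to\mathcal V'$ satisfies*
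$$\|A\|_{HS}^2\le d\,\min\{1,\,b(\mathcal V')/b(\mathcal V)\}\,\|A\|^2, \tag{7}$$
*where $\|A\|_{HS}$ is computed from the norms $\|\cdot\|_2$.*

**Proof.** The last inequality in (6) holds because $w$ is a matrix with $b(\mathcal V)$ columns and with operator norm $\|w\|_{\min}\le\|w\|_\mu$.

For the middle one, it suffices by duality to show that a form $\varphi$ of norm at most $1$ for $\|\cdot\|_\Sigma$ has $\|\varphi\|_2\le1$. Apply (F) in the natural order and in the reverse order:
$$\varphi=\tau_1\cdots\tau_n=\tau_n'\cdots\tau_1',$$
where $\tau_r,\tau_r'$ are c.c. on $M_{a_r,b_r}$. Multiply the first expression by the conjugate of the second and sum over the matrix units. This gives
$$\|\varphi\|_2^2=\Theta_1\cdots\Theta_n,\qquad\Theta_r=\sum_{p,q}\tau_r(e_{pq})\otimes\tau_r'(e_{pq})^* .$$
The operator $\Theta_r$ is the image of the unitary $\sum e_{pq}\otimes e_{qp}$ under the tensor product of the c.c. maps $\tau_r$ and $y\mapsto\tau_r'(y^*)^*$. Hence $\|\Theta_r\|\le1$, and (6) follows.

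For (7), assume $\|A\|\le1$. Each of the $d$ coordinate functionals $f$ on $\mathcal V'$ has norm $1$. So $f\circ A$ has norm at most $1$, and $\|f\circ A\|_2\le1$ by (6). Summing over $f$ gives $\|A\|_{HS}^2\le d$.

Next let $w\in\mathcal V$ be a tensor product of $n$ isometries. Then $\|w\|_\mu=\|w\|_\Sigma=1$ and $\|w\|_2^2=b(\mathcal V)$. By (5) and (6),
$$\frac{b(\mathcal V)}d\,\|A\|_{HS}^2=\int_{\mathcal G}\|Agw\|_2^2\,dg\le b(\mathcal V'),$$
which completes the proof. ∎

The next lemma is where the exact formula is used. Its constant does not depend on the number of summands.

**Lemma 9.** *Suppose that each $E_i$ is the $\ell_\infty$-direct sum of spaces $F_{i,\lambda}$, with $\lambda$ in a finite set. If $y_\lambda\in F_{1,\lambda}\otimes\cdots\otimes F_{n,\lambda}$, then*
$$\Big\|\sum_\lambda y_\lambda\Big\|_\mu\le n\max_\lambda\|y_\lambda\|_\mu .$$

**Proof.** The coordinate projections are c.c., so the norm of $y_\lambda$ can be computed in either tensor product. Assume that $\|y_\lambda\|_\mu<1$ for all $\lambda$. By Theorem 1, $y_\lambda$ is the value of a network over the spaces $F_{i,\lambda}$.

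Given an admissible family, write $\sigma(y_\lambda)=A_1^\lambda\cdots A_n^\lambda$ as in (1). Here $A_1^\lambda$ is the row $(\sigma_i(X_{i,\lambda}))_{i\le n}$, where $X_{i,\lambda}$ is a contractive row over $F_{i,\lambda}$. For fixed $i$, the row $(X_{i,\lambda})_\lambda$ is contractive over $E_i$. Hence $\sum_\lambda\|A_1^{\lambda*}\eta\|^2\le n$ for every unit vector $\eta$. Similarly $\sum_\lambda\|A_n^\lambda\xi\|^2\le n$ for every unit vector $\xi$. The Cauchy–Schwarz inequality gives $\sum_\lambda|\langle\sigma(y_\lambda)\xi,\eta\rangle|\le n$. ∎

**Proof of Theorem 4.** Let $m=n!$. Choose pairwise distinct powers of two $s(i,\pi)\ge1$, for $i\in[n]$ and $\pi\in\mathcal L$, and let $L=2\max s(i,\pi)$. For an integer $N\ge2$, put
$$F_{i,\pi}=M_{N^{L-s(i,\pi)},\,N^{s(i,\pi)}},\qquad E_i=\Big(\bigoplus_{\pi\in\mathcal L}F_{i,\pi}\Big)_\infty .$$
Then $E$ is the direct sum of the $m^n$ blocks
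$$\mathcal V_\lambda=F_{1,\lambda_1}\otimes\cdots\otimes F_{n,\lambda_n},\qquad\lambda=(\lambda_1,\dots,\lambda_n)\in\mathcal L^n.$$
All of them have dimension $d=N^{nL}$. The coordinate projections $P_\lambda$ are contractive on $E_\mu$ and on $E_\Sigma$, and the norms induced on $\mathcal V_\lambda$ are its own $\mu$-norm and $\Sigma$-norm. By uniqueness of binary expansions, the numbers $b(\mathcal V_\lambda)$ are distinct powers of $N$. When $\lambda=(\pi,\dots,\pi)$, we write $\mathcal V_\pi$, $P_\pi$ and $\mathcal G_\pi$ for the block, its projection and its group.

Let $T\colon E_\mu\to E_\Sigma$ be an isomorphism, and put $\kappa=\|T\|\,\|T^{-1}\|$. For $\lambda\ne(\pi,\dots,\pi)$, apply (7) to $P_\lambda T^{-1}\colon\mathcal V_\pi\to\mathcal V_\lambda$ and to $P_\pi T\colon\mathcal V_\lambda\to\mathcal V_\pi$. One of the two ratios in (7) is at most $1/N$, so
$$|\operatorname{tr}(P_\pi TP_\lambda T^{-1}P_\pi)|\le d\,\kappa N^{-1/2}.$$
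The sum of these traces over all $\lambda\in\mathcal L^n$ is $\operatorname{tr}P_\pi=d$. Hence
$$d^{-1}\operatorname{Re}\operatorname{tr}(P_\pi TP_\pi T^{-1}P_\pi)\ge1-m^n\kappa N^{-1/2}. \tag{8}$$

Each $F_{i,\pi}$ has $M_N$ as a corner. By Lemma 6 for type I, with the variables arranged in the order $\pi$, there are $x_\pi\in\mathcal V_\pi$ and a form $\psi_\pi$ on $\mathcal V_\pi$ such that
$$\|x_\pi\|_\Sigma\le1,\quad\psi_\pi(x_\pi)=1,\quad|\psi_\pi|_\pi\le1,\quad|\psi_\pi|_\rho\le1/N\ \text{ for }\rho\ne\pi .$$
For $g=(g_\pi)\in\prod_\pi\mathcal G_\pi$, put
$$\varphi_g=\sum_\pi\psi_\pi\circ g_\pi^{-1}P_\pi,\qquad z_g=\sum_\pi P_\pi T^{-1}g_\pi x_\pi .$$
The form $\varphi_g$ has norm at most $1+m/N$ on $E_\Sigma$. By Lemma 9, $\|z_g\|_\mu\le n\|T^{-1}\|$. Therefore
$$|\varphi_g(Tz_g)|\le n(1+m/N)\kappa. \tag{9}$$

On the other hand,
$$\varphi_g(Tz_g)=\sum_{\rho,\pi}\psi_\rho\big(g_\rho^{-1}P_\rho TP_\pi T^{-1}g_\pi x_\pi\big).$$
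We integrate over $g$. The terms with $\rho\ne\pi$ have integral zero, since $-Id\in\mathcal G_\pi$. By (5), the term with $\rho=\pi$ has integral $d^{-1}\operatorname{tr}(P_\pi TP_\pi T^{-1}P_\pi)$. Comparing (8) and (9), we find
$$m(1-m^n\kappa N^{-1/2})\le n(1+m/N)\kappa,$$
that is,
$$\kappa\ge\frac{m}{n+nm/N+m^{n+1}N^{-1/2}} .$$
The right side does not depend on $T$, and it tends to $m/n=(n-1)!$ as $N\to\infty$. The last assertion of the theorem follows by combining this with Corollary 3. ∎

We end with some consequences.

**Remark 10.** The identity $E_\mu=E_\Sigma$ is isometric for all operator spaces iff $n=2$ or the order is total. In these two cases $\|\Gamma\|=1$. In every other case, some $\pi\in\mathcal L$ has two adjacent incomparable entries, and exchanging them preserves the first entry or the last entry. A row or a column of the integer matrix $\Gamma$ then has sum at least $2$, so $\|\Gamma\|\ge\sqrt2$. Thus the theorem of [OP1] is the only nontrivial isometric case.

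**Remark 11.** Take the trivial order and $E_i=\ell_1^N$. An element $x\in E$ is a polynomial which is linear in each of $n$ groups of $N$ variables. The family constructed in Theorem 5 satisfies $\sigma_i(y)\sigma_i(y')=0$, so all its operators commute. Hence $\|x\|_\mu$ is the Schur–Agler norm of the polynomial (see [HW]). For $n=3$, $\|x\|_\Sigma$ is the symmetrized completely bounded norm studied in [BrP]. By the proof of Theorem 2(c), the supremum of $\|x\|_\Sigma/\|x\|_\mu$ over all $N$ and $x$ is $(n-1)!$. In the trilinear case it is $2$.

**Remark 12.** Let $OA(F)$ be the universal unital operator algebra of an operator space $F$. The theorem of [OP1] describes the part of bidegree $(1,1)$ of $OA(F_1)\otimes_{\max}OA(F_2)$. Our results cover every homogeneous part
$$F_1^{\otimes d_1}\otimes\cdots\otimes F_k^{\otimes d_k}\subset OA(F_1)\otimes_{\max}\cdots\otimes_{\max}OA(F_k),\qquad n=\textstyle\sum d_j\ge2 .$$
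Its matrix norms are suprema over c.c. maps $\theta_j$ on $F_j$ with mutually commuting ranges. We claim that they are those of $E_\mu$, for the disjoint union of chains of lengths $d_1,\dots,d_k$.

Repeating $\theta_j$ along the $j$-th chain gives an admissible family, which proves one inequality. For the other, apply the construction of Theorem 5 to a complete isometry $\varphi$ of $E_\mu$, and let $\theta_j$ be the sum of the $\sigma_i$ over the $j$-th chain. At each vertex, at most one edge labelled in this chain enters and at most one leaves, so $\theta_j$ is c.c. These maps have commuting ranges, and their product compresses to $\varphi$.

Counting words by their first and last letters, we find that the best constant in Corollary 3 is the norm of the $k\times k$ matrix
$$\frac{(n-2)!}{d_1!\cdots d_k!}\,\big(d_j(d_l-\delta_{jl})\big)_{j,l}.$$
In bidegree $(2,1)$ it equals $(1+\sqrt5)/2$.

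**Remark 13.** We have proved Theorem 4 only for the trivial order. We do not know whether, for a general partial order, $\|\Gamma\|$ remains optimal among all isomorphisms.
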